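\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\W}{\mathbb W}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgh}{d_{GH}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp bounds for high-dimensional random walks]{High-Dimensional Random Walks: Sharp Bounds for the Distance to the Wiener Spiral, and All Possible Limits}
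\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the expected Gromov--Hausdorff distance (capped at $1$) between the path of a random walk and the Wiener spiral. The estimate holds in every dimension, for every number of steps and for every law of the increments. It yields necessary and sufficient conditions in the limit theorem of Kabluchko and Marynych, together with the optimal rate of convergence. We also find all limits of paths of random walks in growing dimension. Each is the range of a L\'evy process in $\ell^2$ coupled with a Wiener spiral that is traversed by a subordinator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the shape of a random walk that makes many steps in a space of high dimension. Take, for instance, $n$ independent steps of length $n^{-1/2}$ in uniformly random directions of $\R^d$. Kabluchko and Marynych~\cite{KM} discovered that the set of visited points, as a metric space, approaches a deterministic limit when $n,d\to\infty$. The limit is Kolmogorov's \emph{Wiener spiral} $\W$, the interval $[0,1]$ with the metric $\sqrt{|t-s|}$. Their theorem covers centered increments with uncorrelated, individually negligible coordinates and uniformly integrable squared norms. It leaves three questions open. Which walks converge to the spiral? How fast? What can the other walks converge to?

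We answer the first two questions with one two-sided inequality, Theorem~\ref{thm:main}, which has no hypotheses on the law of the increments. For the walk above it shows that the distance to $\W$ has exact order $n^{-1/2}+d^{-1/2}$. The upper bound rests on measuring time by the sum of the squared step lengths. The lower bound rests on two features of the spiral: it is connected, and it contains no obtuse triangle. The third question is answered by Theorem~\ref{thm:all}, which shows that the paths are tight as soon as the distances between their endpoints are, and lists all limits.

We regard every $\R^d$ as a subspace of $\ell^2$, with norm $\|\cdot\|$, inner product $\langle\cdot,\cdot\rangle$ and standard basis $(e_k)$. The operator $u\mapsto\langle x,u\rangle x$ is written $x\otimes x$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$. We put $w_t:=\ind_{[0,t]}\in L^2[0,\infty)$ and $\W_v:=\{w_t:0\le t\le v\}$, so that $\W=\W_1$. The Hausdorff and Gromov--Hausdorff distances are $d_H$ and $\dgh$. The relation $a\lesssim b$ means $a\le Kb$ with an absolute constant $K$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

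Section~\ref{sec:spiral} states the results on the Wiener spiral. Section~\ref{sec:limits} states those on general limits and ends with a discussion of earlier work in Remark~\ref{rem:biblio}. The proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The classical results that we quote are listed in the Appendix.

\section{Distance to the Wiener spiral}\label{sec:spiral}

\subsection{A two-sided estimate}
Let $n\in\N$ and let $X_1,\dots,X_n$ be independent copies of a random vector $X$ in $\ell^2$. Any normalization of the walk is included in $X$. Put
\[
S_k:=X_1+\dots+X_k,\qquad \M:=\{S_0=0,S_1,\dots,S_n\},\qquad \bar X:=X\ind_{\{\|X\|\le1\}},
\]
and give $\M$ the metric of $\ell^2$. For a bounded random vector $Y$ define
\begin{equation}\label{eq:char}
v(Y):=n\E\|Y\|^2,\quad b(Y):=n\E Y,\quad C(Y):=n\E[Y\otimes Y],\quad
\theta(Y):=\|b(Y)\|^2+\|C(Y)\|_\HS .
\end{equation}
Note that $\|C(Y)\|_\HS^2=n^2\E\langle Y,Y'\rangle^2$, where $Y'$ is an independent copy of $Y$. Finally, let
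\[
\mu:=\E\Big[1\wedge\max_{i\le n}\|X_i\|\Big],\qquad
\Delta:=\mu+|v(\bar X)-1|+\|b(\bar X)\|^2+\|C(\bar X)\|_\HS .
\]
The four terms of $\Delta$ account for the largest step, the overall scale, the drift, and the lack of orthogonality between steps.

\begin{theorem}\label{thm:main}
There are absolute constants $0<c<K<\infty$ such that, for every $n\in\N$ and every random vector $X$ in $\ell^2$,
\[
c\,(1\wedge\Delta)\le \E\big[1\wedge\dgh(\M,\W)\big]\le K\,(1\wedge\Delta).
\]
\end{theorem}

The proof is given in Sections~\ref{subsec:geom}--\ref{subsec:lower}.

\subsection{The domain of attraction of the spiral}
Now let $X=X^{(d)}$ and $n=n(d)\to\infty$ depend on a parameter $d\to\infty$, which will usually be the dimension, and write $\M_d$ for $\M$.

\begin{cor}\label{cor:iff}
The spaces $\M_d$ converge in probability to $\W$ in the Gromov--Hausdorff sense if and only if $n\PP[\|X\|>\eps]\to0$ for every $\eps>0$ and
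\[
n\E\|\bar X\|^2\to1,\qquad n\|\E\bar X\|\to0,\qquad n\sup_{\|u\|=1}\E\langle u,\bar X\rangle^2\to0 .
\]
\end{cor}

In~\cite{KM} the step is $X=\xi/\sqrt n$, where $\xi=\xi^{(d)}$ takes values in $\R^d$ and satisfies the following conditions.
\begin{itemize}
\item[(a)] $\E\xi=0$ and $\E\|\xi\|^2=1$.
\item[(b)] The covariance matrix $\Sigma_d$ of $\xi^{(d)}$ is diagonal.
\item[(c)] The family $(\|\xi^{(d)}\|^2)_{d\in\N}$ is uniformly integrable.
\item[(d)] The largest diagonal entry of $\Sigma_d$ tends to $0$.
\end{itemize}
Theorem~2.4 of~\cite{KM} says that (a)--(d) imply $\M_d\to\W$ in probability. It is contained in the next result.

\begin{cor}\label{cor:L2}
Let $X=\xi/\sqrt n$, assume only \textup{(a)}, and put $\tau(\eps):=\E[\|\xi\|^2\ind_{\{\|\xi\|>\eps\sqrt n\}}]$. Then
\begin{equation}\label{eq:L2}
\E\big[1\wedge\dgh(\M_d,\W)\big]\asymp \mu+\tau(1)+\|\Sigma_d\|_\HS .
\end{equation}
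For a given sequence $n(d)$, we have $\M_d\to\W$ in probability if and only if $\|\Sigma_d\|_\op\to0$ and $\tau(\eps)\to0$ for every $\eps>0$. Convergence holds for all sequences $n(d)\to\infty$ if and only if $\|\Sigma_d\|_\op\to0$ and \textup{(c)} holds.
\end{cor}

In the examples below $\Theta$ is uniform either on the unit sphere of $\R^d$ or on $\{\pm e_1,\dots,\pm e_d\}$. Its covariance matrix has Hilbert--Schmidt norm $d^{-1/2}$. The radius $R\ge0$ is independent of $\Theta$, and $D:=\E[1\wedge\dgh(\M_d,\W)]$.

\begin{example}[Steps of constant length]
If $X=\Theta/\sqrt n$, then $D\asymp n^{-1/2}+d^{-1/2}$. This includes the simple random walk on $\mathbb Z^d$.
\end{example}

\begin{example}[Power tails]
Let $X=R\Theta/\sqrt n$, where $\E R^2=1$ and $x^\alpha\PP[R>x]$ has a finite positive limit for some $\alpha>2$. Then $\mu$ has order $n^{1/\alpha-1/2}$ and $\tau(1)=O(n^{1-\alpha/2})$. So $D$ has order $n^{1/\alpha-1/2}+d^{-1/2}$, with constants depending on the law of $R$.
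\end{example}

\begin{example}[Infinite variance]
Let $\PP[R>x]=x^{-2}$ for $x\ge1$, and let $X=R\Theta/\sqrt{n\log n}$ with $n\geq3$. Then $\mu\asymp(\log n)^{-1/2}$ and $v(\bar X)=1+\log\log n/\log n$. So $D\asymp(\log n)^{-1/2}+d^{-1/2}$, and the limit is still the Wiener spiral.
\end{example}

\begin{rem}
The matching $t\leftrightarrow S_{\lfloor nt\rfloor}$ used in~\cite{KM} cannot give Theorem~\ref{thm:main}. Let $n=d^2$, and let $X$ equal $\Theta/\sqrt d$ with probability $1/d$ and $0$ otherwise. Then $\Delta\asymp d^{-1/2}$. However, the longest run of zero steps has length of order $d\log d$, so this matching has distortion at least of order $(d^{-1}\log d)^{1/2}$.
\end{rem}

\section{All limits of high-dimensional random walks}\label{sec:limits}

We keep arbitrary $X=X^{(d)}$ and $n=n(d)\to\infty$, and denote convergence in distribution by $\Rightarrow$. For c\`adl\`ag functions $f:[0,1]\to\ell^2$ and $g:[0,1]\to[0,\infty)$ define the compact set
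\[
\cR(f,g):=\text{the closure of }\{(f(t),w_{g(t)}):0\le t\le1\}\text{ in }\ell^2\oplus L^2[0,\infty).
\]
The squared distance between its points with parameters $s$ and $t$ is $\|f(t)-f(s)\|^2+|g(t)-g(s)|$. By a \emph{L\'evy pair} we mean a L\'evy process $(L,A)$ in $\ell^2\times\R$ whose second component is nondecreasing. The two components may be dependent.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item[(i)] The sequence $(\M_d)$ is tight in the Gromov--Hausdorff space if and only if the real random variables $\|S_n\|$ are tight.
\item[(ii)] Every subsequential limit in distribution of $(\M_d)$ has the law of $\cR(L,A)$ for some L\'evy pair $(L,A)$.
\item[(iii)] For every L\'evy pair and every sequence $n(d)\to\infty$ there are random vectors $X^{(d)}$ in $\R^d$ such that $\M_d\Rightarrow\cR(L,A)$.
\end{enumerate}
\end{theorem}

The Wiener spiral corresponds to $L=0$ and $A_t=t$. If $L=0$ and $A$ has no drift, then $\cR(0,A)$ is the range of the crinkled subordinator of Kabluchko, Marynych and Raschel~\cite{KMR}, who gave sufficient conditions for convergence to it. The next theorem gives the exact conditions and allows a drift.

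\begin{theorem}\label{thm:crinkled}
Let $A$ be a subordinator. Then $\M_d\Rightarrow\cR(0,A)$ if and only if
\begin{equation}\label{eq:crinkled}
\sum_{i=1}^n\|X_i\|^2\Rightarrow A_1,\qquad n\|\E\bar X\|\to0,\qquad
n\sup_{\|u\|=1}\E\frac{\langle u,X\rangle^2}{1\vee\|X\|^2}\to0 .
\end{equation}
\end{theorem}

\begin{cor}\label{cor:det}
The deterministic limits of $(\M_d)$ are exactly the spaces $[0,1]$ with distance $(a|t-s|+\beta^2|t-s|^2)^{1/2}$, where $a,\beta\ge0$. For $a=\beta=0$ this means a single point.
\end{cor}

\begin{rem}
By~\cite[Theorem~2.12]{KM}, the convergence and tightness statements above also hold for the Hausdorff distance up to isometry in $\ell^2$. We do not claim the upper bound of Theorem~\ref{thm:main} for that distance. For $L\ne0$ we do not give a criterion like~\eqref{eq:crinkled}. The missing point is whether the law of $\cR(L,A)$ determines that of $(L,A)$ up to a linear isometry applied to $L$.
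\end{rem}

\begin{rem}[Bibliographic comments]\label{rem:biblio}
The closest works are~\cite{KM} and~\cite{KMR}. Later papers treat bridges~\cite{Jin1}, the spaces $\ell_p$~\cite{Jin2,JM}, and multiple and set-indexed sums~\cite{JMM}. The first and last of these retain (a)--(d) in the square-integrable case. The norm of the endpoint of an isotropic walk with dependent step lengths is studied in~\cite{BCM}. We know of no earlier necessary conditions, rates in the Gromov--Hausdorff distance, or classification of limits.

Several ingredients are borrowed. The splitting of a squared distance into a diagonal sum and an off-diagonal martingale is from~\cite{KM}. The double use of Doob's inequality is Cairoli's argument, which is also applied in~\cite{JMM}. Estimate~\eqref{eq:G} is a simple case of known moment bounds for $U$-statistics~\cite{GLZ}. The quantity $\|\Sigma_d\|_\HS^2$ is the sphericity measure used for samples of fixed size in high dimension~\cite{AMMC}. The form of the limit in Theorem~\ref{thm:all}, a Hilbert space part plus a part with orthogonal increments, is analogous to the Dovbysh--Sudakov representation of exchangeable Gram matrices~\cite{DS}, although we do not use that theorem.
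\end{rem}

\section{Proofs: Distance to the Wiener spiral}\label{sec:proof1}

\subsection{Geometry of the spiral}\label{subsec:geom}
We use throughout that $2\dgh$ is the infimum of the distortions of correspondences~\cite[Theorem~7.3.25]{BBI}. Dilating and comparing diameters gives
\begin{equation}\label{eq:scale}
\dgh(\W_u,\W_v)=\tfrac12|\sqrt u-\sqrt v|.
\end{equation}

\begin{lemma}\label{lem:geom}
Let $E\subset\ell^2$ be compact and $\delta:=\dgh(E,\W)$.
\begin{enumerate}
\item[(i)] $|\diam E-1|\le2\delta$.
\item[(ii)] If $E$ is a union of two nonempty sets at distance at least $s$ from each other, then $\delta\ge s/2$.
\item[(iii)] If $\delta\le1$, then $\langle y-x,z-y\rangle\le12\delta$ for all $x,y,z\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), a correspondence of distortion less than $s$ would cover $\W$ by two nonempty sets at positive distance, whereas $\W$ is connected. For (iii), write
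\[
2\langle y-x,z-y\rangle=\|z-x\|^2-\|y-x\|^2-\|z-y\|^2 .
\]
For three points of $\W$ the right-hand side is nonpositive, by the triangle inequality in $\R$. Under a correspondence of distortion $2\delta'$ each squared distance changes by at most $2\delta'(2+2\delta')$. Let $\delta'\downarrow\delta$ and use $2\delta(2+2\delta)\le8\delta$.
\end{proof}

\subsection{Walks with bounded steps}\label{subsec:bounded}
In this subsection $Y_1,\dots,Y_n$ are independent copies of a vector $Y$ with $\|Y\|\le r$. We write $v,b,C,\theta$ for the quantities~\eqref{eq:char}, $S^Y_k$ for the partial sums, and $\M^Y$ for their set. Put
\[
T_k:=\sum_{l\le k}\|Y_l\|^2,\qquad Q(i,j):=2\sum_{i<k<l\le j}\langle Y_k,Y_l\rangle,\qquad Q_N^*:=\max_{0\le i\le j\le N}|Q(i,j)| .
\]
Then
\begin{equation}\label{eq:dec}
\|S^Y_j-S^Y_i\|^2=T_j-T_i+Q(i,j),\qquad \E T_N=Nv/n,\qquad \Var T_N\le r^2\,\E T_N .
\end{equation}
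A tilde marks objects built from $\tilde Y_k:=Y_k-\E Y$. The covariance operator of $Y$ is $\Sigma$. Since $0\le n\Sigma\le C$, we have $n\|\Sigma\|_\HS\le\theta$.

\begin{lemma}\label{lem:mom}
Let $N\le n$ and $\eta:=N\|\Sigma\|_\HS$. If $G$ is the sum of $\langle\tilde Y_k,\tilde Y_l\rangle$ over any set $\mathcal E$ of pairs $k<l\le N$, then
\begin{equation}\label{eq:G}
\E G^2=|\mathcal E|\,\|\Sigma\|_\HS^2,\qquad \E G^4\lesssim\eta^4+r^4\eta^2 .
\end{equation}
Moreover, with $t:=N/n$,
\begin{equation}\label{eq:Q}
\E(Q_N^*)^2\lesssim t^2\theta^2,\qquad \E(Q_N^*)^4\lesssim t^4\theta^4+r^4t^2\theta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma:=\|\Sigma\|_\HS$. The summands of $G$ are orthogonal with second moment $\sigma^2$, which gives the first identity. The terms of $\E G^4$ correspond to loopless multigraphs with four edges, and a term vanishes if some vertex has degree one. Five types remain.
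\begin{itemize}
\item On four vertices, a cycle gives $\tr\Sigma^4\le\sigma^4$, and two disjoint double edges give $\sigma^4$.
\item On three vertices, two double edges give $\E\langle\tilde Y_1,\Sigma\tilde Y_1\rangle^2$, and a triangle with one edge doubled gives $\E[\langle\tilde Y_1,\tilde Y_2\rangle^2\langle\tilde Y_1,\Sigma\tilde Y_2\rangle]$. Both are at most $4r^2\sigma^3$ in modulus, because $\|\tilde Y_k\|\le2r$.
\item On two vertices, a fourfold edge gives at most $16r^4\sigma^2$.
\end{itemize}
There are $O(N^m)$ terms with $m$ vertices. Hence $\E G^4\lesssim\eta^4+r^2\eta^3+r^4\eta^2$, and the middle term is the geometric mean of the other two.

Set $\tilde Q(i,j)=0$ for $j\le i$. Each $j\mapsto\tilde Q(i,j)$ is a martingale, so $j\mapsto\max_i|\tilde Q(i,j)|$ is a submartingale. Also, $i\mapsto\tilde Q(i,N)$ is a reverse martingale. Two applications of Doob's inequality give
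\begin{equation}\label{eq:doob}
\E(\tilde Q_N^*)^p\lesssim\E|\tilde Q(0,N)|^p,\qquad p=2,4 .
\end{equation}
As $\eta\le t\theta$, this proves~\eqref{eq:Q} for $\tilde Q_N^*$. Expanding $Y_k=\tilde Y_k+b/n$, we get
\[
Q_N^*\le\tilde Q_N^*+4\max_{k\le N}|\zeta_k|+t^2\|b\|^2,\qquad \zeta_k:=\sum_{l\le k}\langle tb,\tilde Y_l\rangle .
\]
Here $t^2\|b\|^2\le t\theta$ and $\E\zeta_N^2\le t^3\langle b,Cb\rangle\le t^2\theta^2$. The summands of $\zeta_N$ are bounded by $2rt\|b\|$, so
\[
\E\zeta_N^4\le3(\E\zeta_N^2)^2+4r^2t^2\|b\|^2\,\E\zeta_N^2\lesssim t^4\theta^4+r^2t^3\theta^3 .
\]
Doob's inequality for $(\zeta_k)$ completes the proof.
\end{proof}

The next proposition compares the walk with the spiral in the random time $T_k$.

\begin{prop}\label{prop:clock}
Let $v>0$ and $\rho:=\max_{0\le i\le j\le n}\big|\|S^Y_j-S^Y_i\|-\sqrt{T_j-T_i}\big|$. Then
\[
\E\rho\lesssim r+\theta/\sqrt v,\qquad \E\,\dgh(\M^Y,\W_v)\lesssim r+\theta/\sqrt v .
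\]
\end{prop}

\begin{proof}
By homogeneity we may take $v=1$. Put $\eps:=r+\theta$, so that $n\eps^2\ge1$. The set $\{w_{T_k}:0\le k\le n\}$ is within Hausdorff distance $r$ of $\W_{T_n}$. Therefore
\[
\dgh(\M^Y,\W)\le\tfrac12\rho+r+\tfrac12|\sqrt{T_n}-1| .
\]
Since $\E|\sqrt{T_n}-1|\le\E|T_n-1|\le r$, it suffices to prove $\E\rho\lesssim\eps$. For $\eps\ge1$ this follows from $\rho\le(Q_n^*)^{1/2}$ and~\eqref{eq:Q}. Assume $\eps<1$, and put
\[
G_t:=\max\{|Q(i,j)|:0\le i\le j\le n,\ T_j-T_i\le t\}.
\]
We claim that
\begin{equation}\label{eq:Gt}
\E G_t^4\lesssim\eps^4t^3+\eps^6t,\qquad \eps^2\le t\le2 .
\end{equation}

\smallskip\noindent\textit{Proof of~\eqref{eq:Gt}.}
Let $N:=\lceil8nt\rceil\le9nt$. If $N\ge n$, then $t\ge1/9$, and the claim follows from $G_t\le Q_n^*$ and~\eqref{eq:Q}. Otherwise cut $\{1,\dots,n\}$ into at most $1/t$ consecutive blocks of length $N$, the last one possibly shorter. Call a block of length $N$ \emph{thin} if the sum of $\|Y_l\|^2$ over it is at most $t$. This sum has mean $m\ge8t$ and variance at most $tm$. By Chebyshev's inequality a block is thin with probability at most $1/2$.

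For blocks with numbers $p<q$, let $Q^*_{pq}$ be the maximum $Q^*$ computed for the steps of block $p$ followed by those of block $q$. Let $Q^*_{pp}$ be that of block $p$ alone. By~\eqref{eq:Q},
\[
\E(Q^*_{pq})^4\lesssim\eps^4t^4+\eps^6t^2 .
\]
Suppose that $T_j-T_i\le t$ and that $(i,j]$ meets exactly the blocks $a,\dots,a+k-1$. All of these except possibly the first and the last are thin. Let $I_p$ be the part of $(i,j]$ in block $p$. For $p<q$, the set $I_p$ is a final segment of its block and $I_q$ is an initial segment of its block. So $I_p\cup I_q$ is an interval in the concatenation of the two blocks. The contribution to $Q(i,j)$ of the pairs in $I_p\times I_q$ equals the off-diagonal sum over $I_p\cup I_q$ minus those over $I_p$ and over $I_q$. It follows that
\[
|Q(i,j)|\le3\sum_{a\le p\le q<a+k}Q^*_{pq},\qquad\text{hence}\qquad
Q(i,j)^4\lesssim k^6\sum_{a\le p\le q<a+k}(Q^*_{pq})^4 .
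\]
For each $p,q$, at least $k-4$ of the blocks required to be thin differ from $p$ and $q$. They are independent of each other and of $Q^*_{pq}$. Summing over $a$ and $k$, we obtain
\[
\E G_t^4\lesssim\frac1t\sum_{k\ge1}k^82^{-k}(\eps^4t^4+\eps^6t^2),
\]
which is~\eqref{eq:Gt}.

\smallskip\noindent\textit{Summation over scales.}
Let $\Gamma:=\max_{i\le j}|Q(i,j)|/(\eps^2+T_j-T_i)^{1/2}$, and let $t$ run over the numbers $2^m\eps^2\le2$ with $m\ge1$. For each pair, $\eps^2+T_j-T_i$ is either at least $1$ or lies in one of the intervals $[t/2,t)$. Hence
\[
\E\Gamma^4\le\E(Q_n^*)^4+4\sum_tt^{-2}\,\E G_t^4\lesssim\eps^4+\sum_t(\eps^4t+\eps^6/t)\lesssim\eps^4 .
\]
For $x=\|S^Y_j-S^Y_i\|$ and $y=\sqrt{T_j-T_i}$ we have $|x-y|(x+y)\le\Gamma(y+\eps)$. If $|x-y|>\eps$, then $x+y\ge(y+\eps)/2$, so $|x-y|\le2\Gamma$. Thus $\rho\le\eps+2\Gamma$, and $\E\rho\lesssim\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the upper bound}\label{subsec:upper}
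We first separate the longest steps. Let $p:=1/(4n)$ and choose $r\ge0$ with $\PP[\|X\|>r]\le p\le\PP[\|X\|\ge r]$. The law of $X$ is then a mixture, with weights $1-p$ and $p$, of the laws of vectors $Y$ and $Z$ satisfying
\[
\|Y\|\le r\le\|Z\| .
\]
Take independent copies $Y_i$ and $Z_i$ of these vectors, and \emph{mark} each index $i\le n$ with probability $p$, all independently. We may assume that $X_i=Z_i$ for marked $i$ and $X_i=Y_i$ otherwise. There is no mark with probability at least $3/4$, and exactly one mark with probability at least $3/16$.

From now on the notation of Section~\ref{subsec:bounded} refers to this $Y$. Put $z:=\E[1\wedge\|Z\|]$. Then
\begin{equation}\label{eq:z}
r\wedge1\le z,\qquad \tfrac3{16}z\le\mu\le\tfrac54z .
\end{equation}
The lower bound on $\mu$ comes from the event that there is exactly one mark. The upper bound comes from $1\wedge\max_i\|X_i\|\le r\wedge1+\sum_{i\text{ marked}}1\wedge\|Z_i\|$.

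If $z<1$, then $r\le z$ and $b(\bar X)-b=\frac14(\E[Z\ind_{\{\|Z\|\le1\}}]-\E Y)$, with analogous formulas for $v$ and $C$. So each of $|v(\bar X)-v|$, $\|b(\bar X)-b\|$ and $\|C(\bar X)-C\|_\HS$ is at most $z/2$. Consequently,
\begin{equation}\label{eq:Delta}
\Delta\asymp z+|v-1|+\theta\qquad\text{whenever }z<1 .
\end{equation}

For the upper bound we may assume that $\Delta$ is smaller than a suitable absolute constant. Then $z<1$ and $1/2\le v\le2$. Since $d_H(\M,\M^Y)\le2\sum_{i\text{ marked}}\|Z_i\|$, we have $\E[1\wedge d_H(\M,\M^Y)]\le z/2$. Proposition~\ref{prop:clock} and~\eqref{eq:scale} now give
\[
\E[1\wedge\dgh(\M,\W)]\lesssim z+\theta+|v-1|\lesssim\Delta .\qquad\Box
\]

\subsection{Proof of Theorem~\ref{thm:main}: the lower bound}\label{subsec:lower}
Keep the construction of Section~\ref{subsec:upper}. Put $D:=\E[1\wedge\dgh(\M,\W)]$ and $\delta_Y:=\dgh(\M^Y,\W)$. It suffices to show that $\Delta\lesssim D$ when $D\le D_0$. Here $D_0$ is a small absolute constant, which will be decreased finitely many times.

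On the event that there is no mark we have $\M=\M^Y$, and this event is independent of $\M^Y$. Hence
\begin{equation}\label{eq:DY}
\E[1\wedge\delta_Y]\le\tfrac43D .
\end{equation}
By Lemma~\ref{lem:geom}(i) and~(ii), a set of at most two points is at distance at least $1/4$ from $\W$. So $n\ge2$. Further, $\PP[\diam\M\ge r]\ge3/16$, while $\PP[\diam\M>3/2]\le4D$. So $r\le3/2$, and~\eqref{eq:z} gives $r\le3z/2$.

\medskip\noindent\textit{Step 1: Drift and correlations produce obtuse angles.}
We prove that
\begin{equation}\label{eq:step1}
\theta\lesssim D+z\sqrt D\lesssim\sqrt D .
\end{equation}
Let $m:=\lfloor n/2\rfloor\ge n/3$, $U:=S^Y_m$, $V:=S^Y_{2m}-S^Y_m$ and $I:=\langle U,V\rangle$. Put
\[
\beta:=m\E Y,\qquad \eta:=m\|\Sigma\|_\HS,\qquad \kappa:=\|\beta\|^2+\eta .
\]
Since $C=n\Sigma+n^{-1}b\otimes b$, we have $\theta\lesssim\kappa$, and we may assume $\kappa>0$. Also $(\E I^2)^{1/2}=\|\beta\otimes\beta+m\Sigma\|_\HS\le\kappa$. By Lemma~\ref{lem:geom}(iii), the Cauchy--Schwarz inequality and~\eqref{eq:DY},
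\begin{equation}\label{eq:Iup}
\E I^+\le12\,\E[1\wedge\delta_Y]+\kappa\,\PP[\delta_Y>1]^{1/2}\lesssim D+\kappa\sqrt D .
\end{equation}
On the other hand, $\E I=\|\beta\|^2\ge0$, so $2\E I^+\ge\E|I|\ge\|\beta\|^2$. The variable
\[
\tilde I:=\langle U-\beta,V-\beta\rangle=I-\E[I|U]-\E[I|V]+\E I
\]
satisfies $\E|\tilde I|\le4\E|I|$. By~\eqref{eq:G}, $\E\tilde I^2=\eta^2$ and $\E\tilde I^4\lesssim\eta^4+r^4\eta^2$. If $\eta>0$, H\"older's inequality gives
\[
\E|\tilde I|\ge(\E\tilde I^2)^{3/2}(\E\tilde I^4)^{-1/2}\gtrsim\frac{\eta^2}{\eta+r^2}.
\]
One of $\|\beta\|^2$ and $\eta$ is at least $\kappa/2$, so $\E I^+\gtrsim\kappa^2/(\kappa+r^2)$. Comparing with~\eqref{eq:Iup},
\[
\kappa^2\lesssim\kappa^2\sqrt D+\kappa(D+r^2\sqrt D)+r^2D .
\]
For small $D_0$ the first term on the right can be absorbed. As $r\le3/2$, we get $\kappa\lesssim D+r\sqrt D$, which proves~\eqref{eq:step1}.

\medskip\noindent\textit{Step 2: A rough bound on the scale.}
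We prove that $1/10\le v\le10$. By~\eqref{eq:dec}, $|(\diam\M^Y)^2-T_n|\le Q_n^*$. By~\eqref{eq:Q} and~\eqref{eq:step1}, $\E Q_n^*\lesssim\sqrt D$. Together with~\eqref{eq:DY} and Lemma~\ref{lem:geom}(i), this shows that $\PP[1/8\le T_n\le3]\ge0.99$ for small $D_0$. Hence $v=\E T_n\ge1/10$. Also $0.99\,((v-3)^+)^2\le\Var T_n\le9v/4$, whence $v\le10$.

\medskip\noindent\textit{Step 3: A long step produces a gap.}
We prove that $z\lesssim D$, and may assume $z>D$. Then~\eqref{eq:step1}, Step~2 and Proposition~\ref{prop:clock} give $\E\rho\lesssim z$. Condition on the event that $k$ is the only marked index, and on $Z_k=x$, where
\[
s:=1\wedge\|x\|\ge z/2 .
\]
This does not change the law of $(Y_i)$. We show that, with conditional probability at least $1/2$,
\begin{equation}\label{eq:gap}
\|S_j-S_i\|\ge s/2\qquad\text{for all }0\le i<k\le j\le n .
\end{equation}
For these pairs $S_j-S_i=x+S_j^Y-S_i^Y-Y_k$. Note that $r\le3s$, so $1/10\le v\le9ns^2$. Let $\Lambda\ge50$ be an absolute constant, to be fixed shortly, and put $N:=\lceil\Lambda^2s^2n\rceil$. Then $N/n\lesssim\Lambda^2s^2$. Call a pair $(i,j)$ \emph{short} if $k-1-i\le N$ and $j-k\le N$, and \emph{long} otherwise.

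Long pairs exist only if $N<n$, in which case $s<1$ and $\|x\|=s$. For a long pair, $(i,j]$ contains one of the sets $\{k-N,\dots,k-1\}$ and $\{k+1,\dots,k+N\}$. The sum of $\|Y_l\|^2$ over such a set has mean $M\ge\Lambda^2s^2/10$ and variance at most $9s^2M$. It is therefore less than $\Lambda^2s^2/20$ with probability at most $360/\Lambda^2$. Also $\PP[\rho>\Lambda s/10]\lesssim1/\Lambda$. Fix $\Lambda$ so that these exceptional events have total probability at most $1/4$. Outside them every long pair satisfies
\[
\|S_j-S_i\|\ge\sqrt{T_j-T_i}-\rho-\|x\|-r\ge\frac{\Lambda s}{\sqrt{20}}-\frac{\Lambda s}{10}-4s\ge s .
\]

For short pairs we project on $u:=x/\|x\|$:
\[
\|S_j-S_i\|\ge s-\Big|\sum_{i<l<k}\langle u,Y_l\rangle\Big|-\Big|\sum_{k<l\le j}\langle u,Y_l\rangle\Big| .
\]
Each sum runs outward from $k$ and has at most $tn$ terms, where $t:=1\wedge(N/n)$. By Doob's inequality and~\eqref{eq:step1}, the expectation of its maximal modulus is at most
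\[
t\|b\|+2\sqrt{t\langle u,Cu\rangle}\le3\sqrt{t\theta}\lesssim\Lambda sD^{1/4} .
\]
For small $D_0$, both maxima are at most $s/4$ with probability at least $3/4$. This proves~\eqref{eq:gap}.

On the event~\eqref{eq:gap}, Lemma~\ref{lem:geom}(ii) gives $\dgh(\M,\W)\ge s/4$. We now average over $k$ and $x$. Since $\E[(1\wedge\|Z\|)\ind_{\{1\wedge\|Z\|\ge z/2\}}]\ge z/2$, we obtain
\[
D\ge\frac3{16}\cdot\frac12\cdot\frac14\cdot\frac z2 .
\]

\medskip\noindent\textit{Step 4: Conclusion.}
By Steps~1 and~3, $r+z+\theta\lesssim D$. In particular $z<1$ for small $D_0$. By~\eqref{eq:scale},
\[
\tfrac12|\sqrt v-1|\le\delta_Y+\dgh(\M^Y,\W_v).
\]
Truncate at $1$ and take expectations. Using~\eqref{eq:DY}, Step~2 and Proposition~\ref{prop:clock}, we find $|v-1|\lesssim D$. Now~\eqref{eq:Delta} gives $\Delta\lesssim D$.\hfill$\Box$

\subsection{Proofs of Corollaries~\ref{cor:iff} and~\ref{cor:L2}}
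By Theorem~\ref{thm:main}, convergence in probability to $\W$ is equivalent to $\Delta\to0$. We have $\mu\to0$ if and only if $n\PP[\|X\|>\eps]\to0$ for all $\eps>0$. Every positive trace class operator $C$ satisfies
\begin{equation}\label{eq:norms}
\|C\|_\op^2\le\|C\|_\HS^2\le\|C\|_\op\tr C .
\end{equation}
Since $\tr C(\bar X)=v(\bar X)$, Corollary~\ref{cor:iff} follows.

Under (a) we have
\[
1-v(\bar X)=\tau(1)\le1,\qquad \|b(\bar X)\|\le\tau(1),\qquad \|C(\bar X)-\Sigma_d\|_\HS\le\tau(1).
\]
This gives~\eqref{eq:L2}, whose right-hand side is at most $3$. For $0<\eps\le1$,
\[
\eps^2n\PP[\|X\|>\eps]\le\tau(\eps)\le\tau(1)+n\PP[\|X\|>\eps].
\]
So $\mu+\tau(1)\to0$ if and only if $\tau(\eps)\to0$ for all $\eps>0$. With~\eqref{eq:norms}, this proves the criterion for a given sequence $n(d)$.

Condition (c) implies $\tau(\eps)\to0$ for every sequence $n(d)\to\infty$. If (c) fails, there are $\gamma>0$ and $d_1<d_2<\dots$ with $\E[\|\xi^{(d_j)}\|^2\ind_{\{\|\xi^{(d_j)}\|^2>j\}}]\ge\gamma$ for all $j$. Taking $n(d)=j$ for $d_j\le d<d_{j+1}$, we get $\tau(1)\not\to0$.\hfill$\Box$

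\section{Proofs: General limits}\label{sec:proof2}

\subsection{Principal directions}\label{subsec:principal}
The idea is to keep finitely many directions in which the walk moves most, and to show that the remaining parts of the steps are almost orthogonal. For $R\ge1$ write $X^R:=X\ind_{\{\|X\|\le R\}}$, and define the positive operator
\[
B_d:=b(\bar X)\otimes b(\bar X)+n\E\frac{X\otimes X}{1\vee\|X\|^2},\qquad
\tr B_d=\|b(\bar X)\|^2+n\E[1\wedge\|X\|^2].
\]

\begin{lemma}\label{lem:tight}
If the variables $\|S_n\|$ are tight, then
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\sup_dn\PP[\|X\|>R]=0,\qquad K_0:=\sup_d\tr B_d<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:MS}, the variables $\max_{i\le n}\|X_i\|\le2\max_{k\le n}\|S_k\|$ are tight. This gives the first relation. Fix $R\ge1$ with $n\PP[\|X\|>R]\le1$ for all $d$, and let $Y:=X^R$. The number of steps longer than $R$ is tight, and so is their maximal length. Hence the variables $\|S_n^Y\|$ are tight.

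For $n\ge2$ we have $m_2:=\E\|S_n^Y\|^2\ge v(Y)+\frac12\|b(Y)\|^2\ge\frac12\theta(Y)$. So~\eqref{eq:dec} and~\eqref{eq:Q} give $\E\|S_n^Y\|^4\lesssim m_2^2+R^2m_2$. By the Paley--Zygmund inequality, $\PP[\|S_n^Y\|^2\ge m_2/2]\gtrsim1$ whenever $m_2\ge R^2$. Thus $m_2$ is bounded in $d$. It remains to note that $n\E[1\wedge\|X\|^2]\le v(Y)+1$ and $\|b(\bar X)\|\le\|b(Y)\|+Rn\PP[\|X\|>1]$.
\end{proof}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $B_d$, padded with zeros if its rank is finite. Let $u_1,u_2,\dots$ be corresponding orthonormal eigenvectors. All of these depend on $d$. Let $\Pi_k$ be the orthogonal projection onto $\{u_1,\dots,u_k\}^\perp$, with $\Pi_0$ the identity. For $t\in[0,1]$ put
\[
L_d^{[k]}(t):=\sum_{l\le k}\langle S_{\lfloor nt\rfloor},u_l\rangle e_l,\qquad
A_d^k(t):=\sum_{i\le nt}\|\Pi_kX_i\|^2 .
\]
Let $Q^*_{d,k}$ be the maximum $Q_n^*$ computed for the steps $\Pi_kX_i$. Corresponding squared distances in $\M_d$ and in $\cR(L_d^{[k]},A_d^k)$ differ by at most $Q^*_{d,k}$. Therefore
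\begin{equation}\label{eq:approx}
\dgh\big(\M_d,\cR(L_d^{[k]},A_d^k)\big)\le(Q^*_{d,k})^{1/2}.
\end{equation}

\begin{lemma}\label{lem:rest}
Assume~\eqref{eq:tight}. For every $R\ge1$ there is a constant $K_R$, depending only on $R$ and $K_0$, such that for all $d$, all $k\ge0$ and all $\eps>0$,
\[
\PP[Q^*_{d,k}>\eps]\le n\PP[\|X\|>R]+K_R\,\eps^{-1}\sqrt{\lambda_{k+1}},\qquad \lambda_{k+1}\le\frac{K_0}{k+1}.
\]
\end{lemma}

\begin{proof}
The bound on $\lambda_{k+1}$ follows from $\tr B_d\le K_0$. Let $Y:=\Pi_kX^R$. Then $0\le C(Y)\le R^2\Pi_kB_d\Pi_k$, so~\eqref{eq:norms} gives $\|C(Y)\|_\HS\le R^2\sqrt{K_0\lambda_{k+1}}$. For a unit vector $u$ in the range of $\Pi_k$, the Cauchy--Schwarz inequality and $n\PP[\|X\|>1]\le K_0$ give
\[
|\langle u,b(Y)\rangle|\le|\langle u,b(\bar X)\rangle|+n\E\big[|\langle u,X\rangle|\ind_{\{1<\|X\|\le R\}}\big]\le(1+R\sqrt{K_0})\sqrt{\lambda_{k+1}} .
\]
Hence $\theta(Y)$ is at most $\sqrt{\lambda_{k+1}}$ times a constant depending on $R$ and $K_0$. With probability at least $1-n\PP[\|X\|>R]$, no step is longer than $R$. Now apply~\eqref{eq:Q} and Markov's inequality.
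\end{proof}

We shall also use that $\cR(f,g)$ is unchanged when $f$ and $g$ are composed with the same increasing homeomorphism of $[0,1]$, and that
\begin{equation}\label{eq:cont}
d_H\big(\cR(f,g),\cR(f',g')\big)\le\sup_t\|f(t)-f'(t)\|+\sup_t|g(t)-g'(t)|^{1/2}.
\end{equation}
In particular, $\cR$ is continuous in the Skorokhod $J_1$-topology.

\subsection{Proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor:det}}\label{subsec:all}
\textit{Proof of (i) and (ii).}
If $(\M_d)$ is tight, then so are the variables $\|S_n\|\le\diam\M_d$. Assume conversely that the variables $\|S_n\|$ are tight. We show that every subsequence has a further subsequence along which $\M_d\Rightarrow\cR(L,A)$ for some L\'evy pair. The Gromov--Hausdorff space is complete and separable, so this proves both (i) and (ii).

By~\eqref{eq:tight}, the variables $A_d^0(1)$ are tight. So, for each $k$, the vectors
\[
\big(L_d^{[k]}(1),A_d^0(1),\dots,A_d^k(1)\big)\in\R^{2k+1}
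\]
are tight. Each is a sum of $n$ i.i.d.\ vectors. By a diagonal argument, pass to a subsequence along which they converge in distribution for every $k$. By Theorem~\ref{thm:Sk}, the corresponding processes converge in the $J_1$-topology to L\'evy processes $(L^{[k]},A^0,\dots,A^k)$. Their laws are consistent, so we may define them on one probability space, with $L^{[k]}$ consisting of the first $k$ coordinates of $L^{[k+1]}$.

The processes $A^k$ and $A^k-A^{k+1}$ start at $0$ and are nondecreasing, because this is true before the limit. Hence $A^k_t$ decreases to a limit $A_t$, and
\[
\sup_{t\le1}|A_t^k-A_t|=A_1^k-A_1\to0\quad\text{a.s.}
\]
Next, $\PP[\|L_1^{[k]}\|>R]\le\sup_d\PP[\|S_n\|>R]$ for all $k$ and $R$. So the increasing sequence $\|L_1^{[k]}\|$ is a.s.\ bounded, and $L_1^{[k]}$ converges a.s.\ in $\ell^2$. Apply Theorem~\ref{thm:MS} to the L\'evy process $L^{[m]}-L^{[k]}$ sampled at dyadic times, and use right-continuity. This shows that $(L^{[k]})$ is Cauchy in probability for the uniform norm. Call its limit $L$.

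As a uniform limit in probability of L\'evy pairs, $(L,A)$ is a L\'evy pair. We now have three facts.
\begin{itemize}
\item For each $k$, $\cR(L_d^{[k]},A_d^k)\Rightarrow\cR(L^{[k]},A^k)$ along the subsequence, by continuity of $\cR$.
\item $\cR(L^{[k]},A^k)\to\cR(L,A)$ in probability as $k\to\infty$, by~\eqref{eq:cont}.
\item The left-hand side of~\eqref{eq:approx} tends to $0$ in probability as $k\to\infty$, uniformly in $d$, by Lemma~\ref{lem:rest}.
\end{itemize}
By the standard approximation theorem~\cite[Theorem~3.2]{Bil}, they imply $\M_d\Rightarrow\cR(L,A)$ along the subsequence.

\medskip\noindent\textit{Proof of (iii).}
For $d\ge2$ let $m:=\lfloor d/2\rfloor$, and let $P_m$ be the projection of $\ell^2$ onto $\R^m$. Let $\Theta_1,\dots,\Theta_n$ be independent, uniform on $\{\pm e_{m+1},\dots,\pm e_{2m}\}$, and independent of $(L,A)$. The vectors
\[
X_i:=P_m(L_{i/n}-L_{(i-1)/n})+(A_{i/n}-A_{(i-1)/n})^{1/2}\,\Theta_i
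\]
are i.i.d.\ in $\R^d$. Let $Q^*$ be the maximum $Q_n^*$ computed for the second summands. The proof of~\eqref{eq:doob} uses only independence and centering, so $\E[(Q^*)^2\,|\,A]\lesssim A_1^2/m$. Thus $Q^*\to0$ in probability.

The space $\M_d$ is within Gromov--Hausdorff distance $(Q^*)^{1/2}$ of the set $\{(P_mL_{i/n},w_{A_{i/n}}):0\le i\le n\}$. This set converges a.s.\ to $\cR(L,A)$ in the Hausdorff distance. Indeed, the paths are c\`adl\`ag, and $P_m$ tends to the identity uniformly on compact sets.\hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{cor:det}]
If $\cR(L,A)$ is a.s.\ isometric to a fixed compact space, then $\|L_1\|^2+A_1$ is bounded. A bounded infinitely divisible real random variable is constant. Hence $L_t=tL_1$ and $A_t=tA_1$ with deterministic $L_1$ and $A_1$, and the limit has the stated form. Conversely, all these spaces occur by Theorem~\ref{thm:all}(iii).
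\end{proof}

\subsection{Proof of Theorem~\ref{thm:crinkled}}
The last two conditions in~\eqref{eq:crinkled} together say that $\lambda_1=\|B_d\|_\op\to0$.

\medskip\noindent\textit{Sufficiency.}
The variables $A_d^0(1)=\sum_i\|X_i\|^2$ are tight. This gives the first relation in~\eqref{eq:tight}. It also gives the second, because $b(\bar X)\to0$ and
\[
\E e^{-A_d^0(1)}\le\exp\big(-\tfrac12n\E[1\wedge\|X\|^2]\big).
\]
By Lemma~\ref{lem:rest}, $Q^*_{d,0}\to0$ in probability. By Theorem~\ref{thm:Sk}, $A_d^0\Rightarrow A$. Now~\eqref{eq:approx} with $k=0$ and the continuity of $\cR$ give $\M_d\Rightarrow\cR(0,A)$.

\medskip\noindent\textit{Necessity.}
Suppose that $\M_d\Rightarrow\cR(0,A)$. Then the variables $\|S_n\|$ are tight, so~\eqref{eq:tight} holds. From any subsequence extract a further one as in Section~\ref{subsec:all}, and call the resulting L\'evy pair $(L',A')$. The space $\cR(L',A')$ has the same law as $\cR(0,A)$, so it a.s.\ contains no obtuse triangle. For the points with parameters $0$, $1/2$ and $1$ this says that
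\[
\langle L'_{1/2},L'_1-L'_{1/2}\rangle\le0\quad\text{a.s.}
\]
The two vectors are i.i.d. If their law had a nonzero point in its support, both would lie near that point with positive probability, and the inner product would be positive. Hence $L'_1=0$ a.s. It follows that $\langle S_n,u_1\rangle\to0$ in probability along the extracted subsequence, and therefore along the whole sequence.

Put $\zeta:=\langle X,u_1\rangle$. By Theorem~\ref{thm:deg}, $n\E[1\wedge\zeta^2]\to0$ and $n\E[\zeta\ind_{\{|\zeta|\le1\}}]\to0$. Since $|\zeta|\le\|X\|$, we have $\zeta^2/(1\vee\|X\|^2)\le1\wedge\zeta^2$ and
\[
\big|\langle b(\bar X),u_1\rangle-n\E[\zeta\ind_{\{|\zeta|\le1\}}]\big|
\le n\E\big[|\zeta|\ind_{\{|\zeta|\le1<\|X\|\}}\big]\le\big(K_0\,n\E[1\wedge\zeta^2]\big)^{1/2}.
\]
Thus $\lambda_1=\langle u_1,B_du_1\rangle\to0$. By Lemma~\ref{lem:rest},
\[
\big|(\diam\M_d)^2-A_d^0(1)\big|\le Q^*_{d,0}\to0\quad\text{in probability}.
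\]
Finally, $(\diam\M_d)^2\Rightarrow(\diam\cR(0,A))^2=A_1$. This proves the first condition in~\eqref{eq:crinkled}.\hfill$\Box$

\appendix
\section{Classical results on sums of i.i.d.\ vectors}

The following three theorems are used only in Section~\ref{sec:proof2}.

\begin{theorem}[Montgomery-Smith~\cite{MS}]\label{thm:MS}
There is an absolute constant $K$ such that the partial sums of i.i.d.\ random vectors in a separable Banach space satisfy
\[
\PP\Big[\max_{k\le n}\|S_k\|>t\Big]\le K\,\PP[\|S_n\|>t/K],\qquad n\in\N,\ t>0 .
\]
\end{theorem}

\begin{theorem}[Khinchin, Skorokhod; see {\cite[Theorems~15.12 and~16.14]{Kal}}]\label{thm:Sk}
Let $S^{(d)}$ be random walks in a fixed space $\R^k$, and let $n=n(d)\to\infty$. If $S_n^{(d)}$ converges in distribution, then the limit is the law at time $1$ of a L\'evy process, and $(S^{(d)}_{\lfloor nt\rfloor})_{t\in[0,1]}$ converges in distribution to this process in the $J_1$-topology.
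\end{theorem}

\begin{theorem}[Degenerate convergence criterion; see {\cite[\S27]{GK}}]\label{thm:deg}
Let $n=n(d)\to\infty$. If the sum of $n$ independent copies of a real random variable $\zeta=\zeta^{(d)}$ tends to $0$ in probability, then $n\E[1\wedge\zeta^2]\to0$ and $n\E[\zeta\ind_{\{|\zeta|\le1\}}]\to0$.
\end{theorem}

\end{document}
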